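# A Short Proof of the Distortion Bounds for Randomized and Deterministic Distributed Voting

Claude

*Autonomous unpublished manuscript*

## Abstract

In distributed voting, each of $k$ groups elects a representative, and a second election among the representatives decides the winner. Abam, Kareshki, Nilipour, Paydar and Seddighin (2025) gave a nearly complete description of the metric distortion of this process, for three classes of mechanisms and four objectives. We give a short, self-contained proof of all their bounds.

The lower bounds come from two constructions: a pair of opposite rankings on a line, and a complete graph whose vertices are the candidates. In particular, the deterministic lower bound of $5$ for max-avg reduces to the fact that four candidates form six pairs. This argument also removes a neutrality assumption that is implicit in the original proof. The upper bounds come from estimating the distance between the winner and the optimum, and one calculation gives both $5-2/k$ and $3-2/(kn^*)$.

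## 1 Introduction

A voting rule sees rankings, but the quality of its outcome depends on costs that it does not see. *Distortion* (Procaccia and Rosenschein, 2006) is the worst-case ratio between the quality of the outcome and that of the best candidate. In the metric version (Anshelevich et al., 2018), the costs are distances in an unknown metric space.

More information is lost when an election has two stages, as in a system of districts. Filos-Ratsikas, Micha and Voudouris (2020) introduced distortion for such elections. Anshelevich, Filos-Ratsikas and Voudouris (2022) treated general metrics, under four objectives that take an average or a maximum within the groups and again across them.

Abam et al. (2025) sharpened the deterministic bounds and settled most of the randomized ones. Their proof, the only one we know of, consists of nine upper-bound theorems and seven lower-bound theorems, each with its own calculation or instance. This paper derives the same results from a few short observations.

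### 1.1 Further Related Work

**Deterministic mechanisms.** With one group and the average cost, the optimal distortion is $3$ (Anshelevich et al., 2018; Gkatzelis, Halpern and Shah, 2020). This is the case $k=1$ of the bound $5-2/k$, so we include a proof. It uses the Plurality Veto rule of Kizilkaya and Kempe (2022) and the matching inequality of Gkatzelis et al., in the form given by Chen, Cheng and Wang (2026). Bounding a cost through the distance from the winner to the optimum is standard; see Anshelevich et al. (2022) and Amanatidis et al. (2024). Voudouris (2024) uses equidistant candidates in a lower bound for obnoxious distributed voting.

**Randomized mechanisms.** Anshelevich and Postl (2017) proved that Random Dictatorship has distortion $3-2/n$, and Observation 2.4 is a weighted form of that calculation. Distances in $\{0,1,2,3\}$, which we also use, underlie the centralized lower bounds of Charikar and Ramakrishnan (2022). Filos-Ratsikas and Voudouris (2024) study randomized distributed mechanisms for utilities.

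### 1.2 Our Contributions

We reprove the following theorem. Here $n$ is the number of voters and $n^*$ is the largest group size. The other terms are defined in Section 2.

**Theorem 1.1** (Abam et al., 2025, Table 2). *The best distortion in each class of mechanisms satisfies the following bounds, where a single value is tight.*

| | avg-avg | avg-max | max-avg | max-max |
|---|:-:|:-:|:-:|:-:|
| rand-det | $5-\frac2k$ | $3$ | $5$ | $3$ |
| rand-rand | $[3-\frac2n,\ 3-\frac2{kn^*}]$ | $[3-\frac2n,\ 3]$ | $3$ | $3$ |
| det-det | | $\le 7$ | $5$ | $3$ |

*A lower bound that involves $k$ or $n$ holds for every value of that parameter. All lower bounds use groups of equal size. In the first two rows, those outside the avg-avg column hold on the line.*

Their table also quotes three det-det bounds from earlier work that we omit: both bounds for avg-avg and the lower bound for avg-max. We do recover their upper bounds for general rules, their centralized corollary and their two Euclidean bounds.

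**Lower bounds of $5$ and $5-2/k$.** We keep the two-voter groups of Abam et al., but place them all in one metric in which the candidates are equidistant. The representatives' rankings then carry no information, and a deterministic first stage is just a map $r$ from pairs of candidates to candidates.

- For det-det, any two pairs with the same image under $r$ give the bound. This replaces the Bias Tournament, the nine-vertex graph and the case analysis of the second stage.
- For rand-det, the rarest value of $r$ gives the bound. This is the counterpart of the original in-degree count, but it does not require $r(e)\in e$.

**Lower bounds of $3$.** Two opposite rankings replace three separate instances. They also raise the rand-rand bound for avg-max from $3-2/n$ to $3$ for each fixed $n\ge2$, when the number of candidates is unrestricted.

**Upper bounds.** The underlying triangle inequalities are the known ones. We apply them once for all objectives, and we obtain the two avg-avg bounds from the same statement. No Pareto-efficient variant of Plurality Matching is needed.

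## 2 Basic Notations

There are $n$ voters and $m$ candidates in a metric space with distance $d$, and several may share a point. Each voter ranks the candidates by nondecreasing distance, and the instance specifies how ties are broken. The first choice of voter $v$ is $\mathrm{top}(v)$. The voters are partitioned into $k$ groups, and group $g$ has size $n_g$.

An objective is written *outer*-*inner*, where each part is avg or max. For a set $B$ of voters, $\mathrm{cost}_B(c)$ is the inner operation applied to the distances $d(v,c)$, $v\in B$. The value $\mathrm{cost}(c)$ is the outer operation applied to the $k$ numbers $\mathrm{cost}_g(c)$. We write $o$ for a candidate of minimum cost.

A mechanism is a pair $(f_{in},f_{ov})$ that acts in two stages.

- **Stage 1.** Each group $g$, independently of the others, applies $f_{in}$ to its members' rankings and obtains a representative candidate $w_g$.
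- **Stage 2.** The rule $f_{ov}$ receives the group sizes, the $k$ representatives and their rankings by distance. It returns the winner $w$.

In a *rand-rand* mechanism both rules may be randomized, and in a *rand-det* mechanism only $f_{ov}$ may be. In these two classes the winner must be a representative. In a *det-det* mechanism both rules are deterministic, the representatives rank all candidates, and any candidate may win. These are the conventions of Abam et al.

The *distortion* of a mechanism is the supremum of $\mathrm E[\mathrm{cost}(w)]/\mathrm{cost}(o)$ over instances. The distortion of a single rule refers to a one-stage election with the average distance as cost. A rule is *Pareto efficient* if no candidate is ranked above its winner by all voters. We use three rules.

- **Random Dictatorship** ($f_{rd}$) returns the first choice of a uniformly random voter.
- **Uniform selection** ($f_{ur}$) returns the representative of a uniformly random group.
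- **Plurality Veto** ($f_{pv}$). Each voter deposits a token naming her first choice. Then each voter in turn removes a remaining token whose candidate she ranks lowest. The last token removed names the winner.

### Basic Observations

**Observation 2.1.** *For every candidate $c$ and every nonempty set $B$ of voters,*
$$\mathrm{cost}_B(c)\le \mathrm{cost}_B(o)+d(o,c),\qquad \mathrm{cost}(c)\le \mathrm{cost}(o)+d(o,c),\tag{1}$$
$$d(o,c)\le \mathrm{cost}_B(o)+\mathrm{cost}_B(c).\tag{2}$$

**Proof.** Take averages or maxima in $d(v,c)\le d(v,o)+d(o,c)$ and in $d(o,c)\le d(v,o)+d(v,c)$. ∎

Say that $f_{in}$ has *radius* $\lambda$ if $\mathrm E[d(o,w_g)]\le\lambda\,\mathrm{cost}_g(o)$ for every group of every instance. An average is at most a maximum, so for either outer operation this implies
$$\frac1k\sum_g \mathrm E[d(o,w_g)]\le\lambda\,\mathrm{cost}(o).\tag{3}$$

**Observation 2.2.** *If $f_{in}$ has radius $\lambda$, then $(f_{in},f_{ur})$ has distortion at most $1+\lambda$. Moreover:*

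- *(a) for inner avg, a deterministic rule of distortion at most $\alpha$ has radius $\alpha+1$;*
- *(b) for inner max, a Pareto-efficient rule has radius $2$;*
- *(c) for either inner operation, $f_{rd}$ has radius $2$.*

**Proof.** The first claim follows from (1) and (3), and (a) follows from (2). If a voter $v$ ranks $w_g$ at least as high as $o$, then $d(o,w_g)\le d(v,o)+d(v,w_g)\le2d(v,o)$. In (b), some member of $g$ does so. In (c), the dictator does so, and the expectation of her distance to $o$ is at most $\mathrm{cost}_g(o)$. ∎

**Observation 2.3** (Gkatzelis et al., 2020; Kizilkaya and Kempe, 2022). *The rule $f_{pv}$ is Pareto efficient and has distortion at most $3$. Its distortion is at most $2$ when every voter is located at a candidate.*

**Proof.** The winner $w$ is someone's first choice, which gives Pareto efficiency. Suppose that $v$ removes the token deposited by $v'$. The map $v\mapsto v'$ is a bijection. A token naming $w$ is present at every turn, so for any candidate $c$,
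$$d(v,w)\le d(v,\mathrm{top}(v'))\le d(v,c)+d(v',c)+d(v',\mathrm{top}(v')).$$
The last term is at most $d(v',c)$, and it is zero if $v'$ is located at a candidate. Sum over $v$. ∎

**Observation 2.4.** *Let the inner operation be avg. Suppose the voters are partitioned into blocks $B$, with weights $p_B\ge p$ summing to $1$, such that $\mathrm{cost}=\sum_Bp_B\,\mathrm{cost}_B$. Let each block have a candidate $w_B$ with $\mathrm{cost}_B(w_B)\le\alpha\,\mathrm{cost}_B(o)$. Then choosing $w_B$ with probability $p_B$ has expected cost at most $(\alpha+2-2p)\,\mathrm{cost}(o)$.*

**Proof.** Put $x_B=\mathrm{cost}_B(o)$. By (1) and (2), all blocks $A,B$ satisfy
$$\mathrm{cost}_A(w_B)\le x_A+(\alpha+1)x_B.$$
When $A=B$, the hypothesis improves this bound by $2x_B$. Summing with weights $p_Ap_B$ bounds the expected cost by
$$(\alpha+2)\,\mathrm{cost}(o)-2\sum_Bp_B^2x_B\le(\alpha+2-2p)\,\mathrm{cost}(o).\qquad∎$$

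### Two Constructions

Fix an order $c_1,\dots,c_m$ of the candidates.

**Definition 2.5 (Opposite voters).** A voter at $-1$ ranks $c_1\succ\dots\succ c_m$, and a voter at $1$ has the reverse ranking. In the placement $L_j$, candidate $c_j$ is at $0$, the earlier candidates are at $-2$, and the later ones are at $2$.

Along either ranking, the distances are $1$ up to and including $c_j$, and $3$ afterwards. So the same two rankings are valid in every $L_j$. The larger of the two voters' distances is $1$ for $c_j$ and $3$ for every other candidate.

**Definition 2.6 (Stars).** Join every two candidates by an edge of length $2$, and use the shortest-path metric. For a pair $e=\{c_i,c_j\}$ with $i<j$, let $P_e$ be the two-voter profile
$$c_i\succ c_j\succ\text{rest},\qquad c_j\succ c_i\succ\text{rest},$$
where the rest appear in the fixed order. For a deterministic $f_{in}$, write $r(e)=f_{in}(P_e)$.

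Let $e_1,\dots,e_k$ be distinct pairs containing a candidate $o$. The *star* $S(o;e_1,\dots,e_k)$ has $k$ groups, with profiles $P_{e_1},\dots,P_{e_k}$. In group $i$, the voter who ranks $o$ first is at $o$, and the other voter is at the midpoint of $e_i$.

The distances for the group of the pair $\{o,a\}$ are as follows, and they agree with its rankings.

| | $o$ | $a$ | any other candidate |
|---|:-:|:-:|:-:|
| voter at $o$ | 0 | 2 | 2 |
| voter at the midpoint | 1 | 1 | 3 |
| total | 1 | 3 | 5 |

**Observation 2.7.** *In a star with center $o$, let $c\ne o$. Then $\mathrm{cost}(c)/\mathrm{cost}(o)$ is at least $5-2/k$ for avg-avg. If $k\ge2$, it equals $5$ for max-avg.*

**Proof.** The candidate $c$ lies in at most one of the $k$ pairs. Its total is $3$ in that group and $5$ in all others. ∎

## 3 Distortion Bounds for rand-det

### 3.1 Upper Bounds

**Theorem 3.1.** *Let $f_{in}$ be deterministic.*

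- *If $f_{in}$ has distortion at most $\alpha$, then $(f_{in},f_{ur})$ has distortion at most $\alpha+2$ for max-avg and $\alpha+2-2/k$ for avg-avg.*
- *If $f_{in}$ is Pareto efficient, then $(f_{in},f_{ur})$ has distortion at most $3$ for avg-max and max-max.*

*In particular, $(f_{pv},f_{ur})$ attains the first row of Theorem 1.1.*

**Proof.** For avg-avg, apply Observation 2.4 with the groups as blocks and $p=1/k$. The other bounds are Observation 2.2(a) and (b). The last claim follows from Observation 2.3. ∎

### 3.2 Lower Bounds

**Theorem 3.2.** *For every $k$, each rand-det mechanism has avg-avg distortion at least $5-2/k$ on instances with $k$ groups.*

**Proof.** Take $m=2k$. There are $k(2k-1)<km$ pairs, so some candidate $o$ equals $r(e)$ for at most $k-1$ pairs $e$. Of the $2k-1$ pairs containing $o$, we can therefore choose $e_1,\dots,e_k$ with $r(e_i)\ne o$. In $S(o;e_1,\dots,e_k)$ the center is not a representative, so it cannot win. Apply Observation 2.7. ∎

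**Theorem 3.3.** *On the line, each rand-det mechanism has distortion at least $3$ for avg-max and max-max, and at least $5$ for max-avg.*

**Proof.** For the first two objectives, put the opposite voters in one group and take $m=2$. Some $c_j$ is not the representative, and $L_j$ gives ratio $3$.

For max-avg, we redraw on the line the star from Theorem 3.2 with $k=2$. Let its pairs be $\{o,a\}$ and $\{o,b\}$, where $a$ precedes $b$ in the fixed order. Put $a,o,b$ at $-2,0,2$, so that the groups occupy $\{-1,0\}$ and $\{0,1\}$. The voters' distances to these three candidates are unchanged. Let $z$ be the fourth candidate.

- If $z$ precedes $b$, put $z$ at $-2$. The voter at $-1$ ranks $a,o,z,b$, at distances $1,1,1,3$. The other voters' distances are as in the star.
- Otherwise all four voters rank $z$ last, and we put $z$ at $4$.

The rankings remain valid, so $o$ still cannot win. Its cost is $1/2$, while any other candidate costs at least $5/2$ for the group on the opposite side of $0$. ∎

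## 4 Distortion Bounds for rand-rand

### 4.1 Upper Bounds

**Theorem 4.1.** *The mechanism $(f_{rd},f_{ur})$ has distortion at most $3$ for all four objectives, and at most $3-2/(kn^*)$ for avg-avg.*

**Proof.** The first bound is Observation 2.2(c). For the second, make each voter $v\in g$ a block of weight $1/(kn_g)$ with candidate $\mathrm{top}(v)$. Apply Observation 2.4 with $\alpha=1$ and $p=1/(kn^*)$. ∎

### 4.2 Lower Bounds

**Theorem 4.2.** *On the line, each rand-rand mechanism has distortion at least $3$ for avg-max, max-avg and max-max.*

**Proof.** Put the opposite voters in one group if the inner operation is max, and in two groups for max-avg. In either case the cost is the larger of their two distances. The distribution of the $k\le2$ representatives is the same in all placements. Some $c_j$ is therefore a representative with probability at most $k/m$. In $L_j$ the ratio is at least $3-2k/m$. Let $m\to\infty$. ∎

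With one group, duplicating a voter changes no cost. The same proof thus gives $3-2/m$ for avg-max and every $n\ge2$, and $m=n$ gives the entry of Theorem 1.1 (which is trivial for $n=1$). The one-group case also shows that every centralized randomized rule has distortion at least $3$ for the maximum cost.

**Theorem 4.3.** *For every $n$, each rand-rand mechanism has avg-avg distortion at least $3-2/n$ on instances with $n$ single-voter groups.*

**Proof.** We start with the usual unanimity argument (Anshelevich et al., 2022). Suppose that on some single ranking, $f_{in}$ misses the first choice $c$ with positive probability. Give all voters this ranking, and place them at $c$ in the metric of Definition 2.6. With positive probability no group elects $c$. Since only $c$ has cost $0$, the distortion is infinite.

We may thus assume that a single voter always elects her first choice. Take a star with $n$ groups and delete the voters at its center $o$. Then $o$ cannot win. Its cost is $1$, and every other candidate costs at least $(1+3(n-1))/n=3-2/n$. ∎

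## 5 Distortion Bounds for det-det

### 5.1 Upper Bounds

**Theorem 5.1.** *Let $f_{in}$ be deterministic and Pareto efficient.*

- *(a) Returning any representative gives distortion at most $3$ for max-max. If $f_{in}=f_{pv}$, it gives at most $5$ for max-avg.*
- *(b) If $f_{ov}$ has distortion at most $\beta$ when its voters are located at candidates, then $(f_{in},f_{ov})$ has distortion at most $2\beta+3$ for avg-max. For $f_{ov}=f_{pv}$, this bound is $7$.*

**Proof.** (a) When the outer operation is max, radius $\lambda$ gives $d(o,w_g)\le\lambda\,\mathrm{cost}(o)$ for every $g$. By Observations 2.2 and 2.3, we may take $\lambda=2$ and $\lambda=4$, respectively. Apply (1).

(b) By the triangle inequality, the assumption on $f_{ov}$, and (3) with $\lambda=2$,
$$d(o,w)\le\frac1k\sum_g\big(d(w_g,o)+d(w_g,w)\big)\le\frac{1+\beta}k\sum_gd(w_g,o)\le2(1+\beta)\,\mathrm{cost}(o).$$
Apply (1). Observation 2.3 gives $\beta=2$ for $f_{pv}$. ∎

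Part (a) covers the Arbitrary Dictator mechanism, because returning one voter's first choice is Pareto efficient.

### 5.2 Lower Bounds

Here any candidate may win, so it is not enough to keep the optimum from being a representative. We find two instances with different optima that look the same to $f_{ov}$.

**Theorem 5.2.** *Each det-det mechanism has distortion at least $5$ for max-avg and at least $3$ for max-max.*

**Proof.** Take four candidates. They form six pairs, so $r(e)=r(e')$ for some distinct pairs $e,e'$. Choose $o\in e\setminus e'$ and $o'\in e'\setminus e$, and let $h=\{o,o'\}$. The pair $h$ differs from both $e$ and $e'$, so
$$S(o;e,h)\qquad\text{and}\qquad S(o';e',h)$$
are stars. Both have the representatives $r(e),r(h)$ and groups of size two. In both, let each representative rank itself first and the other candidates in the fixed order, which is valid because the candidates are equidistant. Then $f_{ov}$ receives the same input and returns the same winner. That winner differs from $o$ or from $o'$, and Observation 2.7 gives ratio $5$ in the corresponding star.

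For max-max, put the opposite voters in one group and take $m=2$. The representative is the same in $L_1$ and $L_2$, and it ranks itself first in both. The winner is therefore the same, and one of the two placements gives ratio $3$. ∎

**Remark.** The original max-avg proof (Abam et al., 2025, Theorem 5.4) compares two second-stage profiles that differ by exchanging the names of two candidates. It assumes that $f_{ov}$ selects the same ranking position in both. This holds for a neutral rule, but a rule that uses names could return the optimum both times. The proof above applies to arbitrary rules, with the same numbers of candidates, voters and groups.

## 6 An Extension to Euclidean Space

**Theorem 6.1.** *For avg-avg in Euclidean spaces of unrestricted dimension, each rand-rand mechanism has distortion at least $\sqrt5$, and each rand-det mechanism has distortion at least $2+\sqrt5$.*

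**Proof.** Redraw a star with its center at the origin and each other candidate $c$ at $2u_c$, where the vectors $u_c$ are orthonormal. The midpoint of $\{o,a\}$ is $u_a$. Among the voter–candidate distances of Definition 2.6, the only change is that $3$ becomes $\sqrt5$, so all rankings remain valid. The unanimity argument also works here, with the common first choice at the origin.

The proofs of Theorems 4.3 and 3.2 now give ratios of at least $t_k$ and $2+t_k$, respectively, where $t_k=(1+(k-1)\sqrt5)/k$. Let $k\to\infty$. ∎

## 7 Discussion and Open Problems

Sections 3, 4 and 5 prove the three rows of Theorem 1.1. Our arguments do not narrow the det-det intervals $[7,11]$ for avg-avg and $[2+\sqrt5,7]$ for avg-max. By (1) and (3), the upper ends would fall to $9$ and $5$ if some deterministic ordinal rule guaranteed $d(c,w)\le\frac2k\sum_gd(c,w_g)$ for every candidate $c$. Plurality Veto guarantees this with $3$ in place of $2$.

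Abam et al. also ask about mechanisms in which only the first stage is randomized. There $r(e)$ becomes a distribution, and two pairs need not have the same image. It would be interesting to know whether an approximate form of the argument in Theorem 5.2 applies.
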